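\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calR}{\mathcal R}
\newcommand{\la}{\lambda}
\newcommand{\To}{\Rightarrow}
\newcommand{\ser}{\mathrm{ser}}
\newcommand{\Cinc}{C_0^{\uparrow}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A pathwise proof of a rank-based diffusion limit]
{A pathwise proof of the rank-based diffusion limit for a load balancing model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atar and Ichiba \cite{AI} proved that critically loaded parallel queues, with general service times and a thin stream of jobs routed by rank, converge at diffusion scale to rank-based Brownian particles. They also proved strong well-posedness of the limiting equations and of the associated differential inclusions. This paper gives a short proof of both results under the original assumptions. It rests on one deterministic estimate for the dependence of the state on the driving path, which applies to the queues and to their limit alike.
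\end{abstract}

\maketitle

\section{Introduction}

This paper revisits the heavy traffic limit of a load balancing model due to Banerjee, Budhiraja and Estevez \cite{BBE}. Each of $N$ servers has its own arrival stream, and both its arrival rate and its service rate are of order $n$. One further stream, with rate of order $n^{1/2}$, is split among the servers according to the ranks of their queue lengths, with shorter queues favored. At critical load, the queue lengths divided by $n^{1/2}$ are approximated by the solution of
\begin{equation}\label{intro1}
X(t)=Y(t)+\int_0^tf(X(s))\,ds+L(t).
\end{equation}
Here $Y$ is a Brownian motion with drift, $L$ reflects each coordinate at zero, and $f_i(x)=b_r$ when $x_i$ is the $r$-th smallest coordinate of $x$, for constants $b_1\ge\cdots\ge b_N$.

For exponential service times, the ranked queue lengths were shown to converge in \cite{BBE}. Atar and Ichiba \cite{AI} treated the labeled queue lengths and allowed general service times of finite variance. They handle the discontinuity of $f$ by relaxing the stochastic differential equation (SDE) \eqref{intro1} to a stochastic differential inclusion (SDI). They prove pathwise uniqueness for the SDI, establish tightness of the queueing processes, and show that every subsequential limit solves the SDI. They then pass back to the SDE, and obtain strong existence from a theorem of Yamada--Watanabe type.

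Our aim is a simpler proof of their results. The point of departure is that the scaled queue lengths and idle times solve \eqref{intro1} exactly, for every $n$, with a different driving path:
\[
\hat X^n(t)=Y^n(t)+\int_0^tf(\hat X^n(s))\,ds+\hat L^n(t).
\]
Although $f$ is discontinuous, the state is a locally $\frac12$-H\"older function of the driving path (Lemma \ref{lem:est}). We use this one estimate three times. Applied to a delayed version of the equation, it constructs a strong solution. Applied to a fixed driving path, it gives uniqueness. Applied to $Y^n$, it reduces the limit theorem to $Y^n\To Y$, a consequence of the renewal central limit theorem.

Several steps of \cite{AI} thereby disappear. No subsequential limits are taken, so there is no need to show that the inclusion is preserved in the limit, to select a progressively measurable drift, or to find a filtration for a weak solution. No Yamada--Watanabe theorem is used, and existence no longer depends on the queueing model. The equations with and without reflection are covered by the same argument.

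The ingredients have the following sources. The rank-based inclusion and its monotonicity \eqref{mono} are from \cite{AI}, where they serve to compare two solutions with the same driving path. The integration by parts that compares solutions with different driving paths is Tanaka's argument for reflection in a convex domain \cite{Tan}. It was extended to maximal monotone operators by C\'epa \cite{Cep}; see \cite{MRST} for c\`adl\`ag inputs, and \cite{STG} for a linear perturbation bound for subgradient flows of piecewise linear convex functions. Approximation by a delay is Tonelli's classical device for ordinary differential equations. Writing a queue as a continuous function of a free process is the standard method of heavy traffic theory \cite{Rei,CY}, and the decomposition and time change in Section \ref{sec4} are essentially those of \cite{AI}. What is added here is the observation that these tools combine into a direct proof. Only textbook facts are quoted without proof. Related models with a growing number of servers are studied in \cite{AW,BBL}.

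\subsection{Notation}
Write $[N]=\{1,\ldots,N\}$, $\R_+=[0,\infty)$ and $\iota(t)=t$. The norm $\|\cdot\|$ is Euclidean, and inequalities between vectors are coordinatewise. For a path $u$, put $\|u\|_t^*=\sup_{s\le t}\|u(s)\|$, and let $|u|_t$ be its total variation on $[0,t]$. We abbreviate ``uniformly on compacts'' to u.o.c. The space $D=D(\R_+,\R^N)$ of c\`adl\`ag paths carries the $J_1$ topology, and $C=C(\R_+,\R^N)$ the u.o.c.\ topology. Recall that $J_1$ convergence to a continuous path is the same as u.o.c.\ convergence. The set $\Cinc$ consists of the paths in $C$ that start at $0$ and have nondecreasing coordinates. Convergence in law is written $\To$.

\section{Model and main results}\label{sec2}

The model, assumptions and theorems below are those of \cite[Section 2]{AI}.

\subsection{The load balancing model}
For $x\in\R^N$ let
\[
\rank(i;x)=\#\{j:x_j<x_i\}+\#\{j\le i:x_j=x_i\},\qquad i\in[N].
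\]
Fix a probability vector $p$ with $p_1\ge\cdots\ge p_N$, and let $\theta_1,\theta_2,\ldots$ be IID with $\PP(\theta_1=r)=p_r$. Power-of-choice routing corresponds to particular choices of $p$.

In the $n$-th system, $X^n_i(t)$ is the number of jobs at server $i$, and $\calR^n_i(t)=\rank(i;X^n(t))$. Server $i$ receives a Poisson stream $E^n_i$ of rate $\la^n_i$. The load balancing stream is a Poisson process $A^n_0$ of rate $\la^n_0$, whose $k$-th job joins the queue that has rank $\theta_k$ just before it arrives. The number of these jobs sent to server $i$ is therefore
\begin{equation}\label{route}
A^n_i(t)=\int_{[0,t]}1_{\{\calR^n_i(s-)=\theta_{A^n_0(s)}\}}\,dA^n_0(s).
\end{equation}

The initial data are integers $X^n_i(0-)\ge1$ and residual service times $Z^n_i(0)$, all possibly random. An initially empty queue is encoded by $X^n_i(0-)=1$ and $Z^n_i(0)=0$; otherwise $Z^n_i(0)>0$. The subsequent service times $Z^n_i(k)$, $k\ge1$, are positive and IID. The law of $\mu^n_iZ^n_i(1)$ does not depend on $n$, and has mean $1$ and standard deviation $\sigma_i^\ser\in(0,\infty)$. Here $\mu^n_i>0$ is the service rate. Jobs are served in order of arrival, and a server works whenever it has a job. With
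\[
S^n_i(t)=\max\Big\{k\ge0:\sum_{j=0}^{k-1}Z^n_i(j)\le t\Big\},
\qquad
T^n_i(t)=\int_0^t1_{\{X^n_i(s)>0\}}\,ds,
\]
the queue lengths satisfy
\begin{equation}\label{balance}
X^n_i(t)=X^n_i(0-)+E^n_i(t)+A^n_i(t)-S^n_i(T^n_i(t)).
\end{equation}
For each $n$, the initial data (taken together), the $N+1$ Poisson processes, the $N$ sequences $(Z^n_i(k))_{k\ge1}$ and the sequence $(\theta_k)$ are mutually independent.

\subsection{Scaling and critical load}
We assume that there are constants $\la_0>0$, $\la_i=\mu_i>0$ and $\hat\la_i,\hat\mu_i\in\R$ for which
\begin{equation}\label{rates}
\frac{\la^n_0}{n^{1/2}}\to\la_0,\qquad
\frac{\la^n_i-n\la_i}{n^{1/2}}\to\hat\la_i,\qquad
\frac{\mu^n_i-n\mu_i}{n^{1/2}}\to\hat\mu_i,\qquad i\in[N],
\end{equation}
and that
\begin{equation}\label{resid}
n^{1/2}Z^n_i(0)\to0\quad\text{in probability},\qquad i\in[N].
\end{equation}
Given constants $\alpha_n$ with $n^{-1/2}\alpha_n\to\infty$, set
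\[
\hat X^n_i=n^{-1/2}X^n_i,\qquad
\check X^n_i=n^{-1/2}(X^n_i-\alpha_n),\qquad
\hat L^n_i=n^{-1/2}\mu^n_i(\iota-T^n_i).
\]
The two alternative hypotheses on the initial queue lengths are
\begin{align}
\hat X^n(0-)&\To X_0,\quad\text{a random vector in }\R_+^N,
\label{IC0}\tag{IC$_0$}\\
\check X^n(0-)&\To X_0,\quad\text{a random vector in }\R^N.
\label{ICa}\tag{IC$_\alpha$}
\end{align}

\subsection{Rank-based SDE and SDI}
Let $b,m\in\R^N$ and $\sigma\in(0,\infty)^N$. For a permutation $\pi$ of $[N]$ put $b_\pi=(b_{\pi(i)})_{i\in[N]}$. Let $\mathfrak P(x)$ be the set of permutations with $\pi(i)<\pi(j)$ whenever $x_i<x_j$. Define
\[
f(x)=(b_{\rank(i;x)})_{i\in[N]},\qquad
F(x)=\conv\{b_\pi:\pi\in\mathfrak P(x)\}.
\]
Then $f(x)\in F(x)$, and all elements of $F(x)$ have norm at most $\|b\|$. Moreover, if the coordinates of $x$ are distinct, then
\begin{equation}\label{locconst}
F(x')=\{f(x)\}\quad\text{for all $x'$ in a neighborhood of $x$.}
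\end{equation}

Take a filtered probability space satisfying the usual conditions, with a standard $N$-dimensional $\{\mathcal F_t\}$-Brownian motion $B$ and an $\mathcal F_0$-measurable vector $X_0$. Put
\begin{equation}\label{Y}
Y_i(t)=X_{0,i}+\sigma_iB_i(t)+m_it,\qquad i\in[N].
\end{equation}
The equations without and with reflection are
\begin{align}
X(t)&=Y(t)+\int_0^tf(X(s))\,ds,\label{SDE}\tag{SDE}\\
X(t)&=Y(t)+\int_0^tf(X(s))\,ds+L(t)\ge0,\qquad
\int_0^\infty X\cdot dL=0.\label{SDER}\tag{SDER}
\end{align}
Solutions are continuous and adapted. In the second equation $X_0\ge0$, and $L$ has paths in $\Cinc$. The inclusions (SDI) and (SDIR) are obtained from \eqref{SDE} and \eqref{SDER} on replacing $f(X(s))$ by a progressively measurable process $\beta(s)$ such that, a.s., $\beta(s)\in F(X(s))$ for a.e.\ $s$.

Strong existence means that there is a solution on every such space, for the given $(X_0,B)$. Pathwise uniqueness means that two solutions on the same space, with the same $(X_0,B)$, are indistinguishable. In the presence of reflection this refers to the pair $(X,L)$.

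\subsection{Results}

\begin{theorem}\label{th1}
Let $b_1\ge\cdots\ge b_N$, $m\in\R^N$ and $\sigma\in(0,\infty)^N$. Each of \eqref{SDE}, \eqref{SDER}, {\rm(SDI)} and {\rm(SDIR)} has a strong solution, which is pathwise unique. Each inclusion has the same solution as the corresponding equation.
\end{theorem}

\begin{theorem}\label{th2}
For $r,i\in[N]$ let
\begin{equation}\label{data}
b_r=\la_0p_r,\qquad m_i=\hat\la_i-\hat\mu_i,\qquad
\sigma_i=(\la_i+\mu_i(\sigma_i^\ser)^2)^{1/2}.
\end{equation}
i. Under \eqref{IC0}, $(\hat X^n,\hat L^n)\To(X,L)$ in $D\times C$, where $(X,L)$ is the common solution of \eqref{SDER} and {\rm(SDIR)}.
\\
ii. Under \eqref{ICa}, $(\check X^n,\hat L^n)\To(X,0)$ in $D\times C$, where $X$ is the common solution of \eqref{SDE} and {\rm(SDI)}.
\end{theorem}

\subsection{Proof outline}
There are three steps.

\noindent
1. To each continuous driving path $y$ we attach a path $\Lambda(y)$. If $\Lambda(y)$ spends no time at ties, then it solves the equation, and solutions with driving paths tending to $y$ converge to it. This is deterministic (Section \ref{sec3}).

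\noindent
2. The scaled queues are solutions whose driving paths converge in law to $Y$ (Section \ref{sec4}).

\noindent
3. The process $\Lambda(Y)$ spends no time at ties, by the occupation times formula. Both theorems follow (Section \ref{sec5}).

\section{Pathwise stability}\label{sec3}

Assume $b_1\ge\cdots\ge b_N$. We treat two cases together. In the \emph{free case} let $\Gamma(u)=(u,0)$ for $u\in D$. In the \emph{reflected case} let $\Gamma$ be the Skorokhod map,
\begin{equation}\label{Gamma}
\Gamma(u)=(u+l,l),\qquad l_i(t)=\sup_{s\le t}\,(-u_i(s))^+.
\end{equation}
Either way, $\Gamma$ preserves u.o.c.\ convergence, and $\Gamma(u)(t)$ depends only on $u|_{[0,t]}$. Skorokhod's lemma \cite[Section 6.2]{CY} says that in the reflected case, if $u\in D$, $l\in\Cinc$ and $x=u+l$, then
\begin{equation}\label{skor}
(x,l)=\Gamma(u)\quad\Longleftrightarrow\quad x\ge0\ \text{ and }\int_0^\infty x\cdot dl=0.
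\end{equation}

Call $(x,l)\in D\times\Cinc$ a \emph{solution for the input} $y\in D$ if, for some measurable $\beta$,
\begin{equation}\label{sol}
(x,l)=\Gamma\Big(y+\int_0^\cdot\beta(s)\,ds\Big),\qquad
\beta(s)\in F(x(s))\ \text{ for a.e. }s.
\end{equation}
Call a path \emph{tie-free} if its coordinates are distinct at a.e.\ time.

\begin{proposition}\label{prop:det}
To every $y\in C$, with $y(0)\ge0$ in the reflected case, one can assign a path $x=\Lambda(y)\in C$ with the following properties.
\\
i. For each $t$, $|x-y|_t<\infty$, and $x(t)$ is a Borel function of $y|_{[0,t]}$.
\\
ii. If $x$ is tie-free, then there is $l\in\Cinc$ with
\begin{equation}\label{exact}
(x,l)=\Gamma\Big(y+\int_0^\cdot f(x(s))\,ds\Big).
\end{equation}
In this case, whenever $(x^k,l^k)$ are solutions for inputs $y^k\in D$ and $y^k\to y$ u.o.c., one has $(x^k,l^k)\to(x,l)$ u.o.c.
\end{proposition}

The proof is based on the following estimate.

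\begin{lemma}\label{lem:est}
Let $(x,l)$ and $(x',l')$ be solutions for $y$ and $y'$. Fix $t$, and put
\[
\delta=\|y-y'\|^*_t,\qquad
c=(N+1)\big(\max\{\|y\|^*_t,\|y'\|^*_t\}+\|b\|t\big).
\]
Then $|x-y|_t\le c$ and $\|x-x'\|^*_t\le\delta+2\sqrt{c\delta}$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{mono}
(z-z')\cdot(\gamma-\gamma')\le0
\qquad\text{for } z,z'\in\R^N,\ \gamma\in F(z),\ \gamma'\in F(z').
\end{equation}
For any permutation $\pi$,
\[
z\cdot b_\pi=b_N\sum_iz_i+\sum_{r=1}^{N-1}(b_r-b_{r+1})\sum_{i:\pi(i)\le r}z_i.
\]
If $\pi\in\mathfrak P(z)$, the inner sum consists of the $r$ smallest coordinates of $z$, so $\pi$ minimizes $z\cdot b_\pi$. Taking convex combinations gives $z\cdot\gamma\le z\cdot\gamma'$. Likewise $z'\cdot\gamma'\le z'\cdot\gamma$, and the two add up to \eqref{mono}.

Let $\beta,\beta'$ be the drifts of the two solutions. We have $x-y=\int_0^\cdot\beta\,ds+l$, where $\|\beta\|\le\|b\|$ a.e.\ and, by the definition of $\Gamma$, $l_i(t)\le\|y\|^*_t+\|b\|t$. Hence
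\[
|x-y|_t\le\|b\|t+\sum_il_i(t)\le c,
\]
and the same bound holds for $x'-y'$. Thus $v=(x-y)-(x'-y')$ is continuous, $v(0)=0$ and $|v|_t\le2c$. For $s\le t$,
\[
\int_0^s(x-x')\cdot dv
=\int_0^s(x-x')\cdot(\beta-\beta')\,du+\int_0^s(x-x')\cdot d(l-l')\le0.
\]
Indeed, the first term is nonpositive by \eqref{mono}. The second vanishes in the free case, and in the reflected case it equals $-\int_0^sx\cdot dl'-\int_0^sx'\cdot dl\le0$ by \eqref{skor}. Therefore
\[
\frac12\|v(s)\|^2=\int_0^sv\cdot dv\le-\int_0^s(y-y')\cdot dv\le2c\delta.
\]
Since $x-x'=(y-y')+v$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
i. For $k\ge1$ consider the delayed equation
\[
(\bar x^k,\bar l^k)=\Gamma\Big(y+\int_0^{(\cdot-1/k)^+}f(\bar x^k(s))\,ds\Big).
\]
It defines $(\bar x^k,\bar l^k)\in C\times\Cinc$ explicitly, first on $[0,1/k]$, then on $[0,2/k]$, and so on. The recursion shows that $\bar x^k(t)$ is a Borel function of $y|_{[0,t]}$. This pair is a solution in the sense of \eqref{sol}, with drift $f(\bar x^k)$, for the input
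\[
\bar y^k(t)=y(t)-\int_{(t-1/k)^+}^tf(\bar x^k(s))\,ds,
\]
which stays within $\|b\|/k$ of $y$. By Lemma \ref{lem:est}, $(\bar x^k)$ is uniformly Cauchy on compacts. Let $x=\Lambda(y)$ be its limit. Measurability passes to the limit, and the same lemma gives $|x-y|_t\le\liminf_k|\bar x^k-\bar y^k|_t<\infty$.

ii. Let $(x^k,l^k)$ be solutions, with drifts $\beta^k$, for inputs $y^k\to y$ u.o.c. Lemma \ref{lem:est} gives $x^k-\bar x^k\to0$, so $x^k\to x$ u.o.c. As $x$ is tie-free, \eqref{locconst} shows that for a.e.\ $s$ we have $\beta^k(s)=f(x(s))$ for all large $k$. By bounded convergence and the continuity of $\Gamma$,
\[
(x^k,l^k)=\Gamma\Big(y^k+\int_0^\cdot\beta^k(s)\,ds\Big)
\to\Gamma\Big(y+\int_0^\cdot f(x(s))\,ds\Big)\quad\text{u.o.c.}
\]
Applied to $(\bar x^k,\bar l^k)$, this shows that the right side has first component $x$ and second component in $\Cinc$. Both assertions follow.
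\end{proof}

\begin{remark}\rm
The path $x$ is always unique, by Lemma \ref{lem:est}, but $l$ need not be when there are ties. In the reflected case with $N=2$, $b=(1,0)$ and $y(t)=(-t,-t)$, every $q\in[0,1]$ gives a solution $x=0$, $l(t)=((1-q)t,qt)$, with $\beta=(q,1-q)$. This is why ties are excluded in part (ii).
\end{remark}

\section{Diffusion limit of the inputs}\label{sec4}

In this section the data are given by \eqref{data}. Let $a_n=0$ under \eqref{IC0} and $a_n=n^{-1/2}\alpha_n$ under \eqref{ICa}, and take $n$ so large that $a_n\ge0$. Ranks are unaffected by a positive scaling or a common shift, so $f(X^n)=f(\hat X^n)=f(\check X^n)$. Define $Y^n$ by
\begin{equation}\label{Yn}
\hat X^n_i(t)=a_n+Y^n_i(t)+\int_0^tf_i(X^n(s))\,ds+\hat L^n_i(t).
\end{equation}
Let $Y$ be as in \eqref{Y}, with $X_0$ the limit in the initial condition.

\begin{proposition}\label{prop:input}
i. Under either initial condition, $Y^n\To Y$ in $D$.
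\\
ii. Under \eqref{IC0}, $(\hat X^n,\hat L^n)$ is a solution for $Y^n$ in the reflected case.
\\
iii. Under \eqref{ICa}, $(\check X^n,0)$ is a solution for $Y^n+\hat L^n$ in the free case, and $\hat L^n\to0$ u.o.c.\ in probability.
\end{proposition}

We first dispose of the randomness in the routing. Put
\[
e^n_i(t)=n^{-1/2}A^n_i(t)-\int_0^tf_i(X^n(s))\,ds.
\]

\begin{lemma}\label{lem:route}
One has $e^n\to0$ u.o.c.\ in probability.
\end{lemma}

\begin{proof}
Let $Q^n_r(t)=\#\{k\le A^n_0(t):\theta_k=r\}$, $r\in[N]$. By Poisson thinning, these are independent Poisson processes of rates $\la^n_0p_r$. Enlarge their natural filtration by including at time $0$ the initial data, the entire paths $E^n_i$ and all service times. By independence, the $Q^n_r$ remain Poisson in this filtration. The process $X^n$ is adapted to it, since $X^n(t)$ is determined by the added variables and $Q^n|_{[0,t]}$. By \eqref{route},
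\[
M^n_i(t):=A^n_i(t)-\la^n_0\int_0^tp_{\calR^n_i(s)}\,ds
=\sum_r\int_0^t1_{\{\calR^n_i(s-)=r\}}\big(dQ^n_r(s)-\la^n_0p_r\,ds\big).
\]
The integrands are bounded and predictable, so $M^n_i$ is a martingale with
$\E[M^n_i(t)^2]=\la^n_0\,\E\int_0^tp_{\calR^n_i(s)}\,ds\le\la^n_0t$. Doob's inequality yields
\[
\E\sup_{s\le t}|n^{-1/2}M^n_i(s)|^2\le4\la^n_0t/n\to0.
\]
Finally, $\|e^n_i-n^{-1/2}M^n_i\|^*_t\le|n^{-1/2}\la^n_0-\la_0|\,t\to0$.
\end{proof}

We use two standard facts; see \cite[Section 14]{Bil} and \cite[Chapter 5]{CY}.

\emph{Renewal central limit theorem.} Let $U$ be a renewal counting process whose interarrival times are positive, with mean $1$ and finite standard deviation $\varsigma>0$. If $c_n/n\to c>0$, then $n^{-1/2}(U(c_n\,\cdot)-c_n\iota)$ converges in law to a driftless Brownian motion with variance parameter $c\varsigma^2$.

\emph{Random time change.} Suppose $\xi^n$ converges in law to a continuous process, and $\tau^n\ge0$ are continuous nondecreasing processes with $\tau^n\to\iota$ u.o.c.\ in probability. Then $\xi^n\circ\tau^n-\xi^n\to0$ u.o.c.\ in probability.

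\begin{proof}[Proof of Proposition \ref{prop:input}]
We have $\hat X^n\ge0$ and $\hat L^n\in\Cinc$. A server idles only when its queue is empty, so $\int_0^\infty\hat X^n\cdot d\hat L^n=0$. By \eqref{skor}, $(\hat X^n,\hat L^n)$ is the image of $\hat X^n-\hat L^n$ under the Skorokhod map. With \eqref{Yn}, this proves (ii). Since $f\ge0$, it also gives, under either initial condition,
\begin{equation}\label{Lbound}
\hat L^n_i(t)\le(\|Y^n\|^*_t-a_n)^+.
\end{equation}

To prove (i), set the initial job aside by writing
\[
U^n_i(t)=\max\Big\{k\ge0:\sum_{j=1}^kZ^n_i(j)\le t\Big\},\qquad
\tau^n_i=(T^n_i-Z^n_i(0))^+.
\]
Then $S^n_i\circ T^n_i=U^n_i\circ\tau^n_i+1_{\{T^n_i\ge Z^n_i(0)\}}$. Let
\[
\hat E^n_i=n^{-1/2}(E^n_i-\la^n_i\iota),\qquad
\hat U^n_i=n^{-1/2}(U^n_i-\mu^n_i\iota).
\]
Substituting \eqref{balance} into \eqref{Yn} gives
\begin{equation}\label{decomp}
Y^n_i=W^n_i+(\hat U^n_i-\hat U^n_i\circ\tau^n_i)+e^n_i+\eta^n_i,
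\end{equation}
where
\begin{align*}
W^n_i&=\hat X^n_i(0-)-a_n+\hat E^n_i-\hat U^n_i+n^{-1/2}(\la^n_i-\mu^n_i)\iota,\\
\eta^n_i&=n^{-1/2}\big(\mu^n_i\min\{T^n_i,Z^n_i(0)\}-1_{\{T^n_i\ge Z^n_i(0)\}}\big).
\end{align*}

The vector $\hat X^n(0-)$ and the $2N$ processes $\hat E^n_i$, $\hat U^n_i$ are mutually independent. By the renewal central limit theorem, $\hat E^n_i$ and $\hat U^n_i$ converge to Brownian motions with variance parameters $\la_i$ and $\mu_i(\sigma^\ser_i)^2$. Also $n^{-1/2}(\la^n_i-\mu^n_i)\to m_i$, because $\la_i=\mu_i$. Hence $W^n\To Y$.

The term $e^n$ is negligible by Lemma \ref{lem:route}. So is $\eta^n$, by \eqref{rates}, \eqref{resid} and the bound $|\eta^n_i|\le n^{-1/2}(\mu^n_iZ^n_i(0)+1)$. Since $0\le\tau^n_i\le\iota$, \eqref{decomp} now shows that $\|Y^n\|^*_t$ is bounded in probability for each $t$. By \eqref{Lbound}, the same holds for $\hat L^n_i(t)$. Consequently
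\[
\|\iota-\tau^n_i\|^*_t\le Z^n_i(0)+\frac{n^{1/2}}{\mu^n_i}\hat L^n_i(t)\to0
\quad\text{in probability}.
\]
By the random time change, $\hat U^n_i-\hat U^n_i\circ\tau^n_i$ is negligible as well. This proves (i).

The first claim in (iii) restates \eqref{Yn}. The second follows from \eqref{Lbound}, because $a_n\to\infty$ while $\|Y^n\|^*_t$ is bounded in probability.
\end{proof}

\section{Proof of main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{th1}]
Use the reflected case for \eqref{SDER} and (SDIR), and the free case, with $L=0$, for \eqref{SDE} and (SDI). Let $X=\Lambda(Y)$. By Proposition \ref{prop:det}(i), $X$ is continuous and adapted, and $X-Y$ has finite variation on compacts. So, for $i\ne j$, $V=X_i-X_j$ is a continuous semimartingale with $\langle V\rangle_t=(\sigma_i^2+\sigma_j^2)t$. The occupation times formula \cite[Corollary VI.1.6]{RY} states that
\[
\int_0^tg(V(s))\,d\langle V\rangle_s=\int_\R g(a)\,\ell^a_t\,da
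\]
for Borel $g\ge0$, where $\ell^a$ are the local times of $V$. Taking $g=1_{\{0\}}$ shows that $X$ is a.s.\ tie-free.

Put $L=X-Y-\int_0^\cdot f(X(s))\,ds$, an adapted process. By \eqref{exact} and \eqref{skor}, $(X,L)$ solves the equation. It therefore solves the inclusion, with $\beta=f(X)$.

Let $(X',L')$ be any solution of the equation or of the inclusion with the same $(X_0,B)$. Almost surely its path is a solution for the input $Y$ in the sense of \eqref{sol}. Proposition \ref{prop:det}(ii), applied to the constant sequence $y^k=Y$, $(x^k,l^k)=(X',L')$, gives $(X',L')=(X,L)$ a.s.
\end{proof}

The solution is thus a fixed Borel function of $Y$, and its law is determined by the data and the law of $X_0$.

\begin{proof}[Proof of Theorem \ref{th2}]
Under \eqref{IC0}, work in the reflected case and put $\xi^n=(\hat X^n,\hat L^n)$ and $\tilde Y^n=Y^n$. Under \eqref{ICa}, work in the free case and put $\xi^n=(\check X^n,0)$ and $\tilde Y^n=Y^n+\hat L^n$. By Proposition \ref{prop:input}, $\xi^n$ is a solution for $\tilde Y^n$, and $\tilde Y^n\To Y$. Let $(X,L)$ be the solution for $Y$ constructed above.

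We conclude with the usual proof of the continuous mapping theorem. Let $G\subset D\times C$ be closed, and let $H$ be the closure in $D$ of the set of inputs that have a solution in $G$. Consider an outcome for which $Y\in H$ and $X$ is tie-free. There are inputs $y^k\to Y$ in $D$ with solutions $(x^k,l^k)\in G$. As $Y$ is continuous, $y^k\to Y$ u.o.c. Proposition \ref{prop:det}(ii) gives $(x^k,l^k)\to(X,L)$, so $(X,L)\in G$. Since $X$ is a.s.\ tie-free and $H$ is closed,
\[
\limsup_n\PP(\xi^n\in G)\le\limsup_n\PP(\tilde Y^n\in H)
\le\PP(Y\in H)\le\PP((X,L)\in G).
\]
By the portmanteau theorem, $\xi^n\To(X,L)$. Under \eqref{IC0} this is (i). Under \eqref{ICa} it gives $\check X^n\To X$, and (ii) follows because $\hat L^n\to0$ u.o.c.\ in probability.
\end{proof}

\end{document}
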